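# A short proof of the existence of small free boundary Willmore disks

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Its boundary $S$ has interior unit normal $N$, second fundamental form $h^S=-\langle DN\,\cdot,\cdot\rangle$ and mean curvature $H^S=\operatorname{tr}h^S$. We parametrize disks by the closed hemisphere $\Sigma=\{\omega\in\mathbb S^2:\omega_3\ge0\}$.

An immersion $f:\Sigma\to\mathbb R^3$ with unit normal $\nu$ has metric $g$, area element $d\mu$, inner unit conormal $\eta$ and second fundamental form $h_{ij}=\langle\partial_{ij}f,\nu\rangle$, with trace $H$ and tracefree part $h^\circ$. Put
$$
\mathcal A(f)=\int_\Sigma d\mu,\qquad \mathcal W(f)=\frac14\int_\Sigma H^2d\mu,
$$
$$
W=\Delta_gH+|h^\circ|^2H,\qquad B=\partial_\eta H+h^S(\nu,\nu)H .
$$
Let $\mathcal M$ be the class of smooth immersions satisfying
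$$
f(\partial\Sigma)\subset S,\qquad \partial_\eta f=N\circ f\ \text{ on }\partial\Sigma, \tag{1}
$$
and let $\mathcal M_\lambda=\{f\in\mathcal M:\mathcal A(f)=2\pi\lambda^2\}$. We call $f\in\mathcal M_\lambda$ *critical* if $\frac{d}{dt}\mathcal W(f_t)|_{t=0}=0$ for every smooth family $f_t\in\mathcal M_\lambda$ with $f_0=f$.

**Theorem** (Alessandroni–Kuwert [AK]).

**(a)** *An immersion $f\in\mathcal M_\lambda$ is critical if and only if, for some $\alpha\in\mathbb R$,*
$$
W=\alpha H\ \text{ in }\Sigma,\qquad B=0\ \text{ on }\partial\Sigma. \tag{2}
$$

**(b)** *For every sufficiently small $\lambda>0$ there are at least two critical points in $\mathcal M_\lambda$. They can be chosen embedded and with different images.*

### Previous work

The only proof I know is that of [AK]. I could not search the literature, so the comparison and the credits below are from memory. Metsch's later work on the associated flow [M] builds on the framework of [AK], including its barycenter.

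The proof in [AK] is a Lyapunov–Schmidt reduction in the tradition of Ye [Y] and Pacard–Xu [PX], and so is the proof below. Fermi coordinates were used for the constant mean curvature analogue by Fall [F]. Linear normalizations by first spherical harmonics are common for closed surfaces, as in Eichmair–Koerber [EK].

### What is new

The contribution is a proof that dispenses with five parts of the argument in [AK].

1. **The nonlinear right-angle constraint.** In [AK] it is solved by a separate implicit function argument over a space of Riemannian metrics. Here it is a linear Neumann condition, and all geometry is Euclidean.
2. **The Riemannian barycenter.** Its construction, its regularity and its $L^2$ gradient are replaced by two linear conditions.
3. **The analysis of the dependence on the base point.** We extremize the energy on the compact frame bundle of $S$. We need neither independence of the frame nor formulas for derivatives in the base point. A bound given by compactness suffices.
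4. **Fourth order elliptic theory.** Only second order boundary problems are used.
5. **The energy expansion and Alexandrov's theorem.** In [AK] these serve to produce two different solutions. Here an elementary alternative does so.

Sections 3 and 4 prove the theorem without using any result of [AK]. Section 5, which is not needed for the theorem, recovers the supplementary results of [AK] on energy and concentration.

## 2. Standard tools

**Variation formulas.** Let $f_t$ be a $C^1$ curve of immersions in $C^4(\Sigma,\mathbb R^3)$, with velocity $\varphi\nu+df(\xi)$ at $t=0$. We call $\varphi$ its normal speed. At $t=0$,
$$
\begin{aligned}
\partial_t\,d\mu&=(-H\varphi+\operatorname{div}\xi)\,d\mu,\\
\partial_t\nu&=-df(\nabla\varphi)+\partial_\xi\nu,\\
\partial_tH&=\Delta_g\varphi+|h|^2\varphi+\partial_\xi H .
\end{aligned}\tag{3}
$$

**Linear Schauder theory** ([GT, §6.7], [ADN, §7]). Let $\Delta$, $d\omega$ and $n=e_3$ be the Laplacian, area element and inner conormal of the round hemisphere. Fix $\gamma\in(0,1)$. For each integer $j\ge0$ the following hold.

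* **(S1)** The map $v\mapsto((\Delta-1)v,\partial_nv)$ is an isomorphism $C^{j+2,\gamma}(\Sigma)\to C^{j,\gamma}(\Sigma)\times C^{j+1,\gamma}(\partial\Sigma)$.
* **(S2)** Let $v\in C^{2,\gamma}(\Sigma)$ solve a linear, uniformly elliptic second order equation with coefficients and right side in $C^{j,\gamma}(\Sigma)$. Suppose $\partial_mv\in C^{j+1,\gamma}(\partial\Sigma)$ for a $C^{j+1,\gamma}$ vector field $m$ transversal to $\partial\Sigma$. Then $v\in C^{j+2,\gamma}(\Sigma)$.

We also use the implicit function theorem, the Fredholm alternative, and the fact that the solutions of $(\Delta+2)u=0$ on $\mathbb S^2$ are the linear functions.

## 3. The boundary condition and the proof of (a)

Let $\Pi:U\to S$ be the nearest point projection of a tubular neighbourhood of $S$. Extend $N$ to $U$ by $N=N\circ\Pi$. Then $h^S=-\langle DN\,\cdot,\cdot\rangle$ is defined at all points of $U$ and on all vectors. Put
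$$
T(y,s)=\Pi(y)+sN(y)\qquad(y\in U,\ s\in\mathbb R).
$$

**Lemma 1.** *Suppose an immersion has the form $f=T(y,s)$ near $\partial\Sigma$, where $y$ and $s$ are $C^1$ maps into $U$ and $\mathbb R$. Suppose that, for some inward pointing vector field $m$,*
$$
s=0,\qquad\partial_ms>0,\qquad\partial_my=0\qquad\text{on }\partial\Sigma .
$$
*Then $f$ satisfies (1).*

*Proof.* On $\partial\Sigma$ we have $f=\Pi(y)\in S$ and $\partial_mf=(\partial_ms)\,N\circ f$. This vector is orthogonal to $S$, hence to the boundary curve. So $\eta=m/\partial_ms$ and $\partial_\eta f=N\circ f$. ∎

**Lemma 2.** *Let $f_t$ be a $C^1$ curve of immersions in $C^4(\Sigma,\mathbb R^3)$ satisfying (1), with normal speed $\varphi$. Then at $t=0$*
$$
\frac{d}{dt}\mathcal A(f_t)=-\int_\Sigma H\varphi\,d\mu,\qquad
2\frac{d}{dt}\mathcal W(f_t)=\int_\Sigma W\varphi\,d\mu+\int_{\partial\Sigma}B\varphi\,ds .
$$

*Proof.* Since $f_t(\partial\Sigma)\subset S$, the field $\xi$ is tangent to $\partial\Sigma$. Differentiate the boundary identity $\langle\nu_t,N\circ f_t\rangle=0$ using (3). The terms containing $\xi$ add up to $\partial_\xi\langle\nu,N\circ f\rangle=0$, which leaves
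$$
\partial_\eta\varphi=-h^S(\nu,\nu)\varphi. \tag{4}
$$
The terms $\operatorname{div}\xi$ and $\operatorname{div}(H^2\xi)$ integrate to zero. Hence (3) gives the area formula and, by Green's identity,
$$
2\frac d{dt}\mathcal W(f_t)=\int_\Sigma H\big(\Delta_g\varphi+|h^\circ|^2\varphi\big)d\mu
=\int_\Sigma W\varphi\,d\mu+\int_{\partial\Sigma}(\varphi\,\partial_\eta H-H\,\partial_\eta\varphi)\,ds .
$$
Now insert (4). ∎

**Proof of (a).** By Lemma 2, (2) implies criticality.

Conversely, let $f$ be critical. If $H\equiv0$, then (2) holds. Otherwise choose a smooth function $\chi$, supported in the interior, with $\int H\chi\,d\mu=1$. Put $\alpha=\int W\chi\,d\mu$.

Let $f_t$ be any smooth variation of $f$ in $\mathcal M$, with normal speed $\varphi$. The implicit function theorem gives a function $r(t)$ with
$$
f_t+r(t)\chi\nu\in\mathcal M_\lambda,\qquad r(0)=0,\qquad r'(0)=-\int_\Sigma H\varphi\,d\mu .
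$$
Criticality and Lemma 2 then yield
$$
\int_\Sigma(W-\alpha H)\varphi\,d\mu+\int_{\partial\Sigma}B\varphi\,ds=0 .
$$
Taking $f_t=f+t\varphi\nu$ with $\varphi$ supported in the interior gives $W=\alpha H$.

To obtain $B=0$, it suffices to realize every $\psi\in C^\infty(\partial\Sigma)$ as $\varphi|_{\partial\Sigma}$. On a collar of $\partial\Sigma$ write $f=T(y,s)$, where $y=\Pi\circ f$ and $s$ is the signed distance of $f$ from $S$. By (1), we have $s=0$, $\partial_\eta s=1$ and $\partial_\eta y=0$ on $\partial\Sigma$. Choose a smooth map $V:\Sigma\to\mathbb R^3$, supported in the collar, with $V=\psi\nu$ and $\partial_\eta V=0$ on $\partial\Sigma$. Set $f_t=T(y+tV,s)$ on the collar and $f_t=f$ elsewhere. By Lemma 1, $f_t\in\mathcal M$ for small $t$. Its velocity on $\partial\Sigma$ is $D\Pi(\psi\nu)=\psi\nu$, as required. ∎

*Remark.* In [AK], criticality is tested on all fields satisfying the linearized constraints. These are $g(\xi,\eta)=0$, equation (4), and $\int H\varphi\,d\mu=0$. That notion implies ours, and it follows from (2) by the computation in Lemma 2. So the two notions agree.

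## 4. Proof of (b)

Identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$, and write $x'=(x_1,x_2,0)$ for $x\in\mathbb R^3$.

### Step 1. Small hemispheres meeting $S$ orthogonally

The frame bundle
$$
P=\{p=(a,R)\in S\times SO(3):Re_3=N(a)\}
$$
is a circle bundle over $S$, hence a compact manifold without boundary. For small $x\in\mathbb R^3$ put $F_p(x)=T(a+Rx',x_3)$. Then $F_p(0)=a$ and $DF_p(0)=R$. Therefore
$$
F_p(\lambda x)=a+\lambda\,\Phi(p,\lambda,x),\qquad\text{where}\quad \Phi(p,\lambda,x)=\int_0^1DF_p(t\lambda x)\,x\,dt .
$$
The map $\Phi$ is smooth for $p\in P$, $|x|<2$ and $\lambda$ in a neighbourhood of $0$, and $\Phi(p,0,x)=Rx$.

For small $u$ in the Banach space
$$
\mathcal U=\{u\in C^{4,\gamma}(\Sigma):\partial_nu=0\text{ on }\partial\Sigma\}
$$
define
$$
X(\omega)=\Phi\big(p,\lambda,(1-u(\omega))\,\omega\big),\qquad f=a+\lambda X. \tag{5}
$$
For small $\lambda$ and $u$, the map $X$ is $C^1$-close to $\omega\mapsto R\omega$, uniformly in $p$. So it is an embedding with $|X|<2$. We choose its normal $\nu$ close to $-R\omega$.

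For $\lambda>0$, **the embedding $f$ satisfies (1)**. Indeed, $f=T(y,s)$ with
$$
y=a+\lambda(1-u)R\omega',\qquad s=\lambda(1-u)\omega_3,
$$
and Lemma 1 applies with $m=n$ because $\partial_nu=0$ and $\partial_n\omega'=0$.

### Step 2. Solving the problem up to a vector $b\in\mathbb R^2$

For the unknown $z=(u,\beta,b)\in\mathcal U\times\mathbb R\times\mathbb R^2$ define
$$
G(p,\lambda,z)=
\begin{pmatrix}
W_X-\beta H_X-\langle b,\omega\rangle\\[2pt]
\partial_{\eta_X}H_X+\lambda\,h^S_{a+\lambda X}(\nu,\nu)H_X\\[2pt]
\mathcal A(X)-2\pi\\[2pt]
\int_\Sigma u\,\omega'\,d\omega
\end{pmatrix}
\in C^{0,\gamma}(\Sigma)\times C^{1,\gamma}(\partial\Sigma)\times\mathbb R\times\mathbb R^2 .
$$
By scaling, if $\lambda>0$ and $G=0$, then
$$
W_f=\lambda^{-2}\beta H_f+\lambda^{-3}\langle b,\omega\rangle,\qquad B_f=0,\qquad\mathcal A(f)=2\pi\lambda^2. \tag{6}
$$

The map $G$ is smooth near $P\times\{0\}\times\{0\}$, because it is built from derivatives, boundary values, integrals and compositions with smooth functions.

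At $\lambda=0$, $z=0$, the surface $X$ is a unit hemisphere. There $H=2$, $|h|^2=2$ and $h^\circ=0$, so $G(p,0,0)=0$. Varying $u$ moves this hemisphere with velocity $u\nu$. By (3), the derivative $L=D_zG(p,0,0)$ is therefore
$$
L(u,\beta,b)=\Big(\Delta(\Delta+2)u-2\beta-\langle b,\omega\rangle,\ \ \partial_n(\Delta+2)u,\ \ -2\!\int_\Sigma u\,d\omega,\ \ \int_\Sigma u\,\omega'\,d\omega\Big).
$$

**Claim.** *$L$ is an isomorphism.*

Applying (S1) twice shows that
$$
(u,\beta,b)\mapsto\big((\Delta-1)^2u,\ \partial_n(\Delta-1)u,\ \beta,\ b\big)
$$
is an isomorphism. It differs from $L$ by lower order and finite rank terms, which are compact. So it suffices to show that $L$ is injective.

Let $L(u,\beta,b)=0$, and put $v=(\Delta+2)u$ and $\ell=\langle b,\omega\rangle$. The functions $u,v,\ell$ all have zero normal derivative, and
$$
\Delta v=2\beta+\ell,\qquad\Delta\ell=-2\ell,\qquad\int\ell=0 .
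$$
Integrating the first equation gives $\beta=0$. Then
$$
\int\ell^2=\int\ell\,\Delta v=-2\int\ell v=-2\int u\,(\Delta+2)\ell=0,
$$
so $b=0$. Hence $v$ is constant, and $\int v=2\int u=0$ gives $v=0$. The even reflection of $u$ now solves $(\Delta+2)u=0$ on $\mathbb S^2$, so $u=\langle c,\omega\rangle$ with $c\in\mathbb R^2$. Finally, $\int u\,\omega'=0$ gives $c=0$. This proves the claim.

Since $P$ is compact, the implicit function theorem applies uniformly in $p$: the map $z\mapsto z-L^{-1}G(p,\lambda,z)$ is a contraction of one fixed small ball for all $p$ and all small $|\lambda|$. We obtain $\lambda_1>0$ and a smooth map $z(p,\lambda)$ on $P\times[-\lambda_1,\lambda_1]$ with
$$
G(p,\lambda,z(p,\lambda))=0,\qquad z(p,0)=0 .
$$

Let $X_{p,\lambda}$ and $f_{p,\lambda}$ be the corresponding maps (5). Then $X_{p,\lambda}\in C^{4,\gamma}$ depends smoothly on $(p,\lambda)$, and $X_{p,0}(\omega)=R\omega$. By compactness, uniformly in $p$ and $\omega$,
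$$
\nu=-R\omega+O(\lambda),\qquad d\mu_X=(1+O(\lambda))\,d\omega,\qquad D_pX_{p,\lambda}=O(1). \tag{7}
$$

### Step 3. The vector $b$ vanishes at critical points of the energy

Define the smooth function
$$
E_\lambda:P\to\mathbb R,\qquad E_\lambda(p)=\mathcal W(X_{p,\lambda}).
$$
For $\lambda>0$ it equals $\mathcal W(f_{p,\lambda})$, by scale invariance. We show that if $b\neq0$, then sliding the surface in the direction $Rb$ lowers its energy.

Fix $p=(a,R)$ and $\lambda>0$, and let $b=b(p,\lambda)$. Note that $Rb\in T_aS$. Since $P\to S$ is a submersion and $P$ is compact, there is a curve $p(t)=(a(t),R(t))$ in $P$ with
$$
p(0)=p,\qquad \dot a(0)=Rb,\qquad|\dot p(0)|\le K|b|, \tag{8}
$$
where $K$ depends only on $S$. By (7), the family $f_{p(t),\lambda}=a(t)+\lambda X_{p(t),\lambda}$ has velocity $Rb+O(\lambda|b|)$. Its normal speed is thus
$$
\varphi=-\langle b,\omega\rangle+O(\lambda|b|).
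$$
The family satisfies (1) and has constant area, so $\int H_f\varphi\,d\mu_f=0$ by Lemma 2. Using Lemma 2 again, together with (6), (7) and $d\mu_f=\lambda^2d\mu_X$, we get
$$
2\lambda\,\frac d{dt}E_\lambda(p(t))\Big|_{t=0}
=\int_\Sigma\langle b,\omega\rangle\,\varphi\,d\mu_X
=-\Big(\frac{2\pi}3+O(\lambda)\Big)|b|^2. \tag{9}
$$
The error term is uniform in $p$. Hence, for all small $\lambda>0$, we have $b=0$ at every critical point $p$ of $E_\lambda$. By (6), $f_{p,\lambda}$ then solves (2) with $\alpha=\lambda^{-2}\beta$.

### Step 4. These solutions are smooth

Suppose $u\in C^{k,\gamma}$ for some $k\ge4$. Then $g,\nu,\eta$ are of class $C^{k-1,\gamma}$, and $h$ is of class $C^{k-2,\gamma}$. Read (2) as the linear problem
$$
\Delta_gH=(\alpha-|h^\circ|^2)H,\qquad\partial_\eta H=-h^S(\nu,\nu)H .
$$
Its coefficients and right sides lie in $C^{k-2,\gamma}$, so (S2) gives $H\in C^{k-1,\gamma}$.

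Next, in coordinates on $\Sigma$, (5) gives
$$
H_X=g_X^{ij}\langle\partial_{ij}X,\nu\rangle=\rho\,g_X^{ij}\partial_{ij}u+q,\qquad \rho=-\langle D_x\Phi\cdot\omega,\nu\rangle .
$$
Here $\rho$, $g_X^{ij}$ and $q$ are smooth functions of $(\omega,u,du)$, so they lie in $C^{k-1,\gamma}$. The equation is elliptic because $\rho$ is close to $1$. Since $\partial_nu=0$, (S2) gives $u\in C^{k+1,\gamma}$.

By induction, $u$ is smooth up to the boundary. By part (a), **every critical point $p$ of $E_\lambda$ gives an embedded critical point $f_{p,\lambda}\in\mathcal M_\lambda$.**

### Step 5. There are two different solutions

Let $\lambda>0$ be small enough for the steps above, and let $4\lambda<\operatorname{diam}S$.

If $E_\lambda$ is not constant, take a maximum point and a minimum point on $P$. They give embedded critical disks with different Willmore energies, hence with different images.

If $E_\lambda$ is constant, every $p\in P$ is critical. Choose $p_1,p_2$ whose base points satisfy $|a_1-a_2|=\operatorname{diam}S$. The disk $f_{p_i,\lambda}(\Sigma)$ lies in the ball $B_{2\lambda}(a_i)$, so the two disks are disjoint.

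This completes the proof of the theorem. ∎

## 5. Complements

The following supplementary results of [AK] also follow quickly for the family constructed above.

**Energy expansion.** Let $c$ be the boundary curve of $f=f_{p,\lambda}$, parametrized by arclength. By (1), its geodesic curvature is $\langle \ddot c,N\rangle=h^S(\dot c,\dot c)$. The Gauss curvature of $f$ is $\frac14H^2-\frac12|h^\circ|^2$. So the Gauss–Bonnet theorem gives
$$
E_\lambda(p)=2\pi+\frac12\int_\Sigma|h^\circ|^2d\mu-\int_{\partial\Sigma}h^S(\dot c,\dot c)\,ds .
$$
We have $X_{p,\lambda}=R\omega+O(\lambda)$ in $C^2$. The first integral is scale invariant, hence $O(\lambda^2)$. The second equals $\lambda\int_{\mathbb S^1}h^S_a(R\omega,R\omega)\,ds+O(\lambda^2)$. Therefore
$$
E_\lambda(p)=2\pi-\pi H^S(a)\,\lambda+O(\lambda^2).
$$
Since $E_\lambda(p)$ is smooth in $(p,\lambda)$, the quotient $e(p,\lambda)=(E_\lambda(p)-2\pi)/\lambda$ extends smoothly across $\lambda=0$, with $e(p,0)=-\pi H^S(a)$.

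**Concentration points are critical points of $H^S$.** Suppose the $f_{p_k,\lambda_k}$ are critical, with $\lambda_k\searrow0$ and $a_k\to a$. By (2) and Lemma 2, $d_pe(p_k,\lambda_k)=0$. Passing to a convergent subsequence in $P$ gives $\nabla H^S(a)=0$.

**Each nondegenerate critical point $a_0$ of $H^S$ gives a branch of solutions.** Choose a local section $\sigma$ of $P\to S$ near $a_0$. Apply the implicit function theorem to $d_a[e(\sigma(a),\lambda)]=0$. This gives a smooth curve $a(\lambda)$ of critical points of $E_\lambda\circ\sigma$ with $a(0)=a_0$. In (8), take the curve inside the image of $\sigma$, with $K$ a local bound for $|d\sigma|$. Then (9) gives $b=0$ for small $\lambda>0$. By Step 4, $f_{\sigma(a(\lambda)),\lambda}$ is critical in $\mathcal M_\lambda$.
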